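\documentclass[paper=letter, fontsize=10pt,leqno]{scrartcl}
\usepackage[body={5.7in,7.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering \normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nn}{\mathbf{n}}

\title{\normalfont\huge A Short Proof of the Second Law\\ for Random Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center} Abstract \end{center}
{\small In a random billiard, a particle flies between walls that are held at
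prescribed temperatures and scatter it at random. The second law of Chumley and
Feres identifies the entropy production rate of the stationary collision chain
with the mean of heat divided by temperature. We prove it in two short steps. One
change of variables gives the transition kernel of the reversed chain, and an
elementary fact about identically distributed random variables removes the
stationary density from the answer. The proof covers potential forces and
arbitrary thermal directions, and it does not require the logarithm of the density
to be integrable. The formula displayed in the original statement needs amending,
and two explicit examples show that each of our amendments is necessary.}
\end{abstract}

\section{Introduction}

\emph{Model and results.} A random billiard is the Markov chain of states in which
a particle leaves the boundary of its container, when the reflections are random.
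Its entropy production rate $e_p$ is the relative entropy, per collision, of the
chain with respect to its time reversal. The main theorem of Chumley and Feres
\cite[Theorem 8]{CF} says that $e_p$ is the average of the heat given to the wall
divided by the temperature of the wall. In particular, this average is
non-negative. Our purpose is to give a short, self-contained proof.

The proof consists of the identity
\begin{equation}\label{idea}
\log\frac{d\cB_x}{d\cB^-_x}(y)=s(x,y)+\log g(x)-\log g(y)
\end{equation}
and its stationary average. Here $\cB$ and $\cB^-$ are the forward and reversed
kernels, $s$ is heat over temperature, and $g$ is the stationary density of the
reversed chain. The left side averages to $e_p$, and the last two terms cancel.

We prove the theorem as it is put into words in \cite{CF}, which is also the form
reached in the last displayed line of the proof there. The formula displayed in
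the statement itself is false if read literally. It has a superfluous potential
term, it weights boundary points by area instead of by collision frequency, and it
omits the proviso that the average exists. We give counterexamples on all three
points. The separate results of \cite{CF} on Maxwell-Smoluchowski systems are not
considered here.

\emph{Main technical issues.} The proof in \cite{CF} describes $\cB^-$ through
Hilbert space adjoints. It then passes to measures on forward and backward pairs,
which it assumes equivalent, writes $e_p$ in terms of their Radon-Nikodym
derivative, factors that derivative, and symmetrizes the integral in order to
cancel terms one at a time. We use the reciprocity of the walls at the very start.
This gives $\cB^-$ explicitly, so the adjoints, the intermediate formula for $e_p$
and the symmetrization are not needed, and the equivalence of the path measures
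comes for free.

One analytic point remains. The hypotheses do not include integrability of
$\log g$, so the last two terms of \eqref{idea} cannot be integrated separately.
Lemma \ref{cancel} settles this in a few lines, including when $e_p=\infty$.

\emph{Related work.} The closest work after \cite{CF} is by Chumley, Feres and
Zhang \cite[Theorem 29]{CFZ}, who obtain the relation for containers with
permeable walls. They too phrase it as the mean energy given to the walls over
temperature. Their treatment again starts from Hilbert space adjoints and develops
the information-theoretic formula before introducing reciprocity. Our change of
variables plays the role of \cite[Proposition 16]{CF}, but no result of either
paper is used.

The ideas behind both of our steps are known. That the log-likelihood ratio of a
path and its reversal is an entropy flux plus a boundary term is a standard
principle; see Lebowitz and Spohn \cite[Section 2.2]{LS} and Maes and
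Neto\v{c}n\'y \cite{MN}. Its connection with Doob transforms, visible in
\eqref{idea}, is discussed in \cite{CG}. A version for general state spaces
appears in \cite[Section 1]{JNPS}. It assumes positive transition densities and an
integrable logarithm of the stationary density, and we assume neither. In kinetic
theory, the entropy inequality for reciprocal walls goes back to Darroz\`es and
Guiraud \cite{DG}. Lemma \ref{cancel} is a variant of the observation of Simons
\cite{Simons} that the expectation of a sum of two random variables depends only
on their marginals, and we include the standard level-crossing proof.

\emph{Organization of the paper.} Section \ref{sec:main} sets up the model and
states the theorem. Section \ref{sec:basic} finds the reversed kernel, and Section
\ref{sec:second} completes the proof. Section \ref{sec:examples} contains the
counterexamples, which the proof does not use.

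\section{Definitions and Main Results}\label{sec:main}

The setting is that of \cite{CF}. Let $M$ be a Riemannian manifold, possibly with
corners, whose boundary has finite volume. Write $\bar A$ for the normalized
volume on $\partial M$, $\nn_q$ for the inward unit normal, and $V_q$ for the
volume on $T_qM$. The post-collision and pre-collision states form the sets
$$N^\pm=\{(q,v): q\in\partial M,\ v\in T_qM,\ \pm\langle v,\nn_q\rangle\geq 0\},$$
with fibers $N_q^\pm$. Put $\pi(q,v)=q$, $J(q,v)=(q,-v)$ and
$E_0(q,v)=\frac12m|v|^2$.

Between collisions the particle follows the Hamiltonian flow of
$E=E_0+\Phi\circ\pi$, where $\Phi$ is a potential. The return map
$\cT:N^+\to N^-$ sends the start of a flight to its end. As usual, the null set of
singular and grazing flights is ignored. Define $\cJ=J\circ\cT:N^+\to N^+$, and
let
$$d\lambda(q,v)=\langle v,\nn_q\rangle\,dV_q(v)\,d\bar A(q)$$
be the Liouville measure on $N^+$. All we need from mechanics is the classical
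pair of facts
\begin{equation}\label{flight}
\cJ\circ\cJ=\mathrm{id},\qquad \cJ_*\lambda=\lambda .
\end{equation}
The first holds because flipping the velocity retraces the flight. For the second,
$|\langle v,\nn_q\rangle|\,dV_q\,d\bar A$ is, up to a constant, the flux of phase
volume through the boundary. By Liouville's theorem the fluxes through the two
ends of a tube of trajectories agree, and $J$ does not change this measure.

Let $T(q)\in(0,\infty)$ be the temperature at $q$, and let
$\beta(q)=1/\kappa T(q)$, where $\kappa$ is Boltzmann's constant. The
\emph{Maxwellians} are the probability measures on $N_q^\pm$ given by
$$d\mu_q^\pm(v)=h(q,v)\,|\langle v,\nn_q\rangle|\,dV_q(v),\qquad
h(q,v)=C_q\,e^{-\beta(q)E_0(q,v)},$$
with $C_q$ a normalizing constant.

\begin{definition}[Reflection operator]\label{reciprocity}
A \emph{reflection operator} is a Markov kernel $P$ from $N^-$ to $N^+$ that
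preserves base points and satisfies \emph{reciprocity}: for each $q$, the measure
$$d\zeta_q(u,v)=d\mu_q^-(u)\,dP_{(q,u)}(v)$$
on $N_q^-\times N_q^+$ is invariant under $(u,v)\mapsto(-v,-u)$.
\end{definition}

This definition includes the operators with \emph{thermal directions} of
\cite[Section 4]{CF}. Such an operator acts reciprocally on the component of the
velocity in a subspace $W_q$ containing $\nn_q$, and leaves the orthogonal
component $w$ unchanged. Under $\mu_q^-$ the two components are independent, the
first being Maxwellian on $W_q$ and $w$ a centered Gaussian. So $\zeta_q$ is the
product of its analogue for $W_q$ with the law of $(w,w)$. Both factors are
invariant, the second because $-w$ and $w$ have the same law.

The \emph{random billiard map} is the kernel $\cB_x=P_{\cT x}$ on $N^+$. Let
$\nu=\nu\cB$ be a stationary probability measure, and let $X_0,X_1,\dots$ be the
chain started from $\nu$. Time reversal turns the step $(X_0,X_1)$ into
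$(\cJ X_1,\cJ X_0)$. Accordingly, the \emph{reversed kernel} $\cB^-_x$ is the
conditional law of $\cJ X_0$ given $\cJ X_1=x$.

\begin{definition}[Entropy production rate]
Let $\PP_{[0,n]}$ and $\PP^-_{[0,n]}$ be the laws of the first $n$ steps of the
chains with kernels $\cB$ and $\cB^-$, both started from $\nu$. Then
$$e_p=\lim_{n\to\infty}\frac1n H\big(\PP_{[0,n]},\PP^-_{[0,n]}\big).$$
Here $H(\PP_1,\PP_2)=\int\log(d\PP_1/d\PP_2)\,d\PP_1$ if the derivative exists and
its logarithm is $\PP_1$-integrable, and $H(\PP_1,\PP_2)=\infty$ otherwise.
\end{definition}

Put $\nu^+=\nu$ and $\nu^-=\cT_*\nu$. Since $\pi(\cT X_0)=\pi(X_1)$, both measures
project to $\pi_*\nu$. Let $\nu_q^\pm$ be their conditional probability measures
on the fibers. The assumptions of \cite{CF} are:
\begin{enumerate}
\item $\pi_*\nu\ll\bar A$;
\item $\nu_q^+$, $\mu_q^+$ and $J_*\nu_q^-$ have the same null sets, for
$\pi_*\nu$-almost every $q$.
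\end{enumerate}
Because $\cJ_*\nu=J_*\nu^-$, they imply
\begin{equation}\label{ac}
\nu\ll\lambda,\qquad \nu\ll\cJ_*\nu ,
\end{equation}
and this is all we shall use. Finally, the heat given to the wall in a step from
$x$ to $y$, divided by $\kappa T$, is
\begin{equation}\label{heat}
s(x,y)=\frac{E_0(\cT x)-E_0(y)}{\kappa T(q)}=\log\frac{h(y)}{h(\cJ x)},
\qquad q=\pi(\cT x)=\pi(y).
\end{equation}
Set $S=s(X_0,X_1)$. We say that the expectation of a random variable \emph{exists}
if its positive part or its negative part is integrable.

\begin{theorem}[Second law of thermodynamics]\label{main}
Let $\nu$ be a stationary probability measure that satisfies assumptions 1 and 2,
or merely \eqref{ac}. Then $e_p$ exists in $[0,\infty]$, and
$$e_p=\EE[S]$$
whenever this expectation exists. In that case
\begin{equation}\label{clausius}
e_p=-\int_{\partial M}\frac{\nu_q^+(E_0)-\nu_q^-(E_0)}{\kappa T(q)}\,
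d(\pi_*\nu)(q)\ \geq\ 0,
\end{equation}
provided the numerator is defined almost everywhere.
\end{theorem}

The two provisos only ask that the averages in question make sense. Both hold, for
instance, if $\nu(\beta E_0)<\infty$.

Let us compare this with \cite{CF}. The proof there ends with the formula
$e_p=(J_*\nu^-)(\beta E)-\nu(\beta E)$. A collision does not change the potential
energy, so $S=(\beta E)(\cJ X_0)-(\beta E)(X_1)$. Theorem \ref{main} therefore
gives that formula, for any potential, whenever its right side is defined. The
statement in \cite{CF}, however, displays
\begin{equation}\label{printed}
-\int_{\partial M}\frac{\nu_q^+(E_0)-\nu_q^-(E_0)}{\kappa T(q)}\,d\bar A(q)
-\int_{N^+}\frac{\Phi(\pi(\cT x))-\Phi(\pi(x))}{\kappa T(\pi(x))}\,d\nu(x)
\end{equation}
as the value of $e_p$. This agrees with \eqref{clausius} when $\pi_*\nu=\bar A$
and $\Phi$ is constant on $\partial M$. In general it can be negative, as Section
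\ref{sec:examples} shows.

\section{The reversed Markov chain}\label{sec:basic}

By \eqref{flight} and \eqref{ac}, the measure $\cJ_*\nu$ has a finite density $g$
with respect to $\lambda$, and $\nu$ has density $g\circ\cJ$.

\begin{proposition}[Reversed kernel]\label{kernel}
For $\nu$-almost every $x$,
$$d\cB^-_x(y)=e^{-s(x,y)}\,\frac{g(y)}{g(x)}\,d\cB_x(y).$$
\end{proposition}

\begin{proof}
Let $d\zeta(x,y)=h(\cJ x)\,d\lambda(x)\,d\cB_x(y)$. By \eqref{flight}, the law of
$\cJ x$ under $\zeta$ is $h\,d\lambda=d\mu_q^+\,d\bar A$. Thus in the coordinates
$(u,v)=(\cT x,y)$ the measure $\zeta$ is $\int\zeta_q\,d\bar A(q)$. Since
$\cT\circ\cJ=J$, the map $(x,y)\mapsto(\cJ y,\cJ x)$ reads $(u,v)\mapsto(Ju',Jv')$
with $(u',v')=(v,u)$ in these coordinates. This is the map of Definition
\ref{reciprocity}, so it preserves $\zeta$.

The pair $(X_0,X_1)$ has density $g(\cJ x)/h(\cJ x)$ with respect to $\zeta$. Its
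image $(\cJ X_1,\cJ X_0)$ therefore has law
$$\frac{g(y)}{h(y)}\,d\zeta(x,y)=e^{-s(x,y)}\,g(y)\,d\lambda(x)\,d\cB_x(y),$$
where the equality is \eqref{heat}. The first marginal is the law of $\cJ X_1$,
namely $g\,d\lambda$. Dividing by $g(x)$ gives the conditional law for
$\cJ_*\nu$-almost every $x$, hence by \eqref{ac} for $\nu$-almost every $x$.
\end{proof}

\section{Second Law of Thermodynamics}\label{sec:second}

The following lemma lets us cancel the density without integrating it.

\begin{lemma}\label{cancel}
Let $L,S,Z,Z'$ be real random variables with $L=S+Z-Z'$, where $Z$ and $Z'$ have
the same law. If $\EE[L]$ and $\EE[S]$ exist, they are equal.
\end{lemma}

\begin{proof}
For each real $t$ we have $\PP(Z'\le t<Z)=\PP(Z\le t<Z')$, since both sides equal
$\PP(Z\le t)-\PP(Z\le t,\,Z'\le t)$. Integrating in $t$ shows that the positive
and negative parts of $Z-Z'$ have the same mean. So $\EE[Z-Z']$ is zero if it
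exists. If $\EE[L]\neq\EE[S]$, their difference is not of the form
$\infty-\infty$, and $Z-Z'=L-S$ has the nonzero expectation $\EE[L]-\EE[S]$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variables $Z_i=\log g(X_i)$ are identically distributed, and they are almost
surely finite because $\nu\ll\cJ_*\nu$. Put
$$L_i=s(X_{i-1},X_i)+Z_{i-1}-Z_i .$$
Proposition \ref{kernel} and induction on $n$ give
$$d\PP^-_{[0,n]}=e^{-(L_1+\dots+L_n)}\,d\PP_{[0,n]} .$$
(The exceptional $\nu$-null set does no harm, since the formula for $n$ shows that
$x_n$ avoids it $\PP^-_{[0,n]}$-almost surely.) In particular $\EE[e^{-L_1}]=1$.
Since $L_1\geq1-e^{-L_1}$, the expectation $\EE[L_1]$ exists and lies in
$[0,\infty]$. The $L_i$ are identically distributed, so
$$H\big(\PP_{[0,n]},\PP^-_{[0,n]}\big)=\EE[L_1+\dots+L_n]=n\,\EE[L_1].$$
Thus $e_p=\EE[L_1]\geq0$. If $\EE[S]$ exists, Lemma \ref{cancel} applied to
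$L_1=S+Z_0-Z_1$ gives $e_p=\EE[S]$.

Finally, the collision point $\pi(X_1)$ has law $\pi_*\nu$. Given that it equals
$q$, the states $\cT X_0$ and $X_1$ have laws $\nu_q^-$ and $\nu_q^+$.
Conditioning $S$ on this point yields \eqref{clausius}.
\end{proof}

\begin{remark*}
If the average is taken over time, no proviso is needed. Indeed,
$$\frac1n\sum_{i=1}^n s(X_{i-1},X_i)=\frac1n\sum_{i=1}^nL_i+\frac{Z_n-Z_0}{n}.$$
The last term tends to zero in probability. By Birkhoff's theorem, the averages of
a stationary sequence with integrable negative part converge almost surely in
$(-\infty,\infty]$ to a limit with the same expectation. So under \eqref{ac}
alone, the time average of heat over temperature converges in probability, and its
limit has expectation $e_p$.
\end{remark*}

\section{Examples}\label{sec:examples}

Both examples satisfy assumptions 1 and 2 and make \eqref{printed} negative. A
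relative entropy is never negative, so they refute the literal statement
independently of Theorem \ref{main}.

\subsection{Two plates in a gravitational field}

This example shows that the potential term must be dropped and that $\bar A$ must
be replaced by $\pi_*\nu$. Let $M=\mathbb{T}^2\times[0,1]$, and let $\Phi$ be twice
the height. Take $\beta=2$ on the floor, $\beta=1$ on the ceiling, and diffuse
reflection $P_{(q,u)}=\mu_q^+$ on both. Under $\mu_q^+$ the normal and tangential
parts of the velocity are independent, and each carries an exponentially
distributed kinetic energy of mean $1/\beta$.

A particle leaving the floor reaches the ceiling with probability $r=e^{-4}$ and
otherwise falls back. A particle leaving the ceiling always reaches the floor. We
therefore get a stationary $\nu$ by giving the ceiling probability $p=r/(1+r)$,
making the position uniform on each plate, and taking $\nu_q^+=\mu_q^+$. Since the
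exponential law has no memory, the velocity arriving at the ceiling is Maxwellian
with $\beta=2$. The velocity arriving at the floor also has a positive density,
because normal energies below $2$ come from the floor and those above $2$ from the
ceiling. Thus assumptions 1 and 2 hold.

On the ceiling, the mean heat $\nu_q^-(E_0)-\nu_q^+(E_0)$ is $1-2=-1$. The total
energy is integrable, stationary and conserved in flight, so the overall mean heat
is zero. The mean heat on the floor is therefore $p/(1-p)=r$, and the integral
expression in \eqref{clausius} equals
$$2(1-p)r-p=p .$$
The first term of \eqref{printed}, on the other hand, is $r-\frac12$. Upward and
downward crossings each have probability $p$, so the second term is
$-(2\cdot2-1\cdot2)p=-2p$. Hence \eqref{printed} is negative. It stays negative if
we only drop the potential term, which gives $r-\frac12$, or only replace $\bar A$
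by $\pi_*\nu$, which gives $-p$.

\subsection{A circular chamber}

This example shows that the existence of $\EE[S]$ cannot be replaced by
convergence of the boundary integral. Let $M$ be a disc of circumference $1$, with
$\Phi=0$ and $\beta=1$. Under the Maxwellian, direction and energy are
independent. Let $G$ be the distribution function of the energy. Then
$\phi=G^{-1}\circ(1-G)$ is a smooth decreasing involution of $(0,\infty)$ that
preserves the law of the energy. Let the wall send a particle of energy $e$
straight back with energy $\phi(e)$. This rule is the velocity flip followed by a
$\mu_q^+$-preserving involution, so it satisfies reciprocity.

Describe a state by the initial and final points $a,b\in(0,1)$ of its chord,
measured by arc length, and by $z=e-\phi(e)$, which ranges diffeomorphically over
$\mathbb{R}$. The chain is the involution $(a,b,z)\mapsto(b,a,-z)$, and $S=z$. This
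involution commutes with $\cJ(a,b,z)=(b,a,z)$, so $\cB^-=\cB$ and $e_p=0$.

Define $\nu$ by taking $(a,b)$ uniform and, given $(a,b)$, taking $z$ normal with
variance $1$ and mean
$$k(a,b)=\frac{a-b}{(a+b)^3}.$$
Since $k$ is antisymmetric, $\nu$ is stationary. We have $\pi_*\nu=\bar A$, and the
conditional densities on the fibers are positive, so assumptions 1 and 2 hold. The
energies $\nu_q^\pm(E_0)$ are finite, because $e\leq G^{-1}(\frac12)+|z|$ and $k$
is bounded when either argument is fixed. Yet \eqref{printed} and the integral
expression in \eqref{clausius} both equal
$$\int_0^1\!\left(\int_0^1k(a,b)\,da\right)db=-\int_0^1\frac{db}{(1+b)^2}=-\frac12 .$$
This is the familiar failure of Fubini's theorem. The positive and negative parts
of $S$ both have infinite mean, so there is no average for the boundary integral
to represent.

\end{document}
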